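\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage{hyperref}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\depth}{depth}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{Contractions and automorphisms of Koszul homology}
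\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dg algebra automorphisms of the Koszul complex $K$ of a local ring $R$ induce a group $A$ of automorphisms of $H(K)$. A necessary and sufficient condition is given for $A$ to act trivially on $H_i(K)$, in terms of multiplication by $H_1(K)$ and the linear part of a minimal free resolution. The sequences that occur as Loewy lengths of the $A$-modules $H_i(K)$ are determined, both for arbitrary local rings and for Gorenstein rings. It is also proved that the action of the automorphism group of $R$ need not lift to $H(K)$, however the lifts are chosen, and the embedding codepths in which this happens are identified.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}
The subject of this paper is the action of the automorphisms of a Koszul complex on its homology. Let $R$ be a commutative noetherian local ring with maximal ideal $\fm$ and residue field $k$. Choose minimal generators $x_1,\dots,x_n$ of $\fm$ and let $K$ be their Koszul complex, that is, the exterior algebra over $R$ on $e_1,\dots,e_n$ with $d(e_j)=x_j$. We abbreviate $H(K)$ to $H$ and write $c=n-\depth R$ for the embedding codepth, which is the top degree of $H$. The automorphisms of the dg $R$-algebra $K$ induce a group $A$ of $k$-algebra automorphisms of $H$. This group measures the ambiguity in lifting an automorphism of $R$ to $H$, a problem that goes back to work of R\"uping and Stephan~\cite{RS} on transformation groups.

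Iyengar, R\"uping, and Stephan~\cite[Theorems~1.1 and~1.2]{IRS} proved that $A$ is abelian and acts trivially on $H_1$ and $H_c$. They also proved that $A$ is trivial if $R$ is a complete intersection or $H_1\cdot H_{\ge1}=0$, and that over a Gorenstein ring triviality on $H_i$ implies triviality on $H_{c-i}$. They found that $A$ can be trivial when none of their criteria applies, and left open the characterization of the rings for which it is trivial.

Our first result provides one. It involves the contractions $\iota_j=\partial/\partial e_j$, which induce derivations of $H$ of degree $-1$. Up to sign, $\iota_j$ is the coefficient of $x_j$ in the linear part of the minimal resolution of $\widehat R$ over a minimal Cohen presentation; see Lemma~\ref{lem:linear}. For a subspace $U$ of $H$ set $\iota U=\sum_j\iota_j(U)$, and let $\fa$ be the augmentation ideal of the group algebra $k[A]$.

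\begin{theorem}
\label{thm:main}
For every noetherian local ring $R$ one has the following.
\begin{enumerate}
\item\label{item:formula}
If $\varphi$ is an automorphism of the dg $R$-algebra $K$ and $z_j\in H_1$ is the class of $\varphi(e_j)-e_j$, then $H(\varphi)=\prod_{j=1}^n(1+z_j\iota_j)$.
\item\label{item:powers}
$\fa^sH_i=H_1^s\cdot\iota^sH_i=\iota^s(H_1^s\cdot H_i)$ for all $i$ and all $s\ge1$.
\item\label{item:criterion}
$A$ acts trivially on $H_i$ if and only if $H_1\cdot\iota H_i=0$, if and only if $\iota(H_1\cdot H_i)=0$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:induced}. It develops the calculation in \cite[Lemma~4.1]{IRS}, which treats automorphisms moving a single $e_j$. As applications we identify the group $A$ when $k$ has characteristic zero or at least $c/2$, and we list the quadratic squarefree monomial ideals for which $A$ is trivial; see Corollaries~\ref{cor:exp} and~\ref{cor:graphs}.

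One may next ask for all the restrictions on the degrees in which $A$ acts nontrivially. We answer a finer question. Set
\[
\rho_i(R)\coloneqq\min\{s\ge0\mid \fa^{s+1}H_i=0\}\,.
\]
Thus $\rho_i(R)=0$ means that $A$ acts trivially on $H_i$, and $\rho_i(R)+1$ is the Loewy length of the $k[A]$-module $H_i$ for $0\le i\le c$.

\begin{theorem}
\label{thm:loewy}
Let $c\ge1$ and let $r_0,\dots,r_c$ be nonnegative integers.
\begin{enumerate}
\item\label{item:general}
There is a local ring $R$ of embedding codepth $c$ with $\rho_i(R)=r_i$ for $0\le i\le c$ if and only if
\[
r_0=r_1=r_c=0\qquad\text{and}\qquad |r_i-r_{i-1}|\le1\quad\text{for $1\le i\le c$.}
\]
\item\label{item:gorenstein}
There is a Gorenstein ring with these properties if and only if, in addition, $r_i=r_{c-i}$ for all $i$.
\end{enumerate}
The rings can be taken to be artinian standard graded algebras, over any given field in {\rm(\ref{item:general})} and over any given algebraically closed field in {\rm(\ref{item:gorenstein})}.
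\end{theorem}

This is proved in Section~\ref{sec:loewy}, where most of the work lies in constructing the rings. In particular, for $1\le i\le c$ the Loewy length of $H_i$ is at most $\min\{i,c-i+1\}$, and this bound is sharp. The cases $i=1$ and $i=c$ of the bound are \cite[Theorem~1.1(1)]{IRS}. Sequences of zeros and ones show that the set of degrees in which $A$ acts nontrivially can be any subset of $\{2,\dots,c-1\}$. For Gorenstein rings it can be any subset of $\{2,\dots,c-2\}$ stable under $i\mapsto c-i$.

Finally we return to the lifting problem. A \emph{lift} of $\alpha\in\aut(R)$ is an automorphism of the dg ring $K$ that equals $\alpha$ in degree zero. When $A$ is trivial all lifts of $\alpha$ agree on $H$, so $\aut(R)$ acts on $H$; see \cite[Proposition~2.4]{IRS}. When $A$ is nontrivial one could still hope to obtain an action by choosing the lifts with care. This fails in every codepth in which $A$ can be nontrivial.

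\begin{theorem}
\label{thm:lifting}
Let $k$ be a field. For each $c\ge3$ there is a complete local $k$-algebra $R$ of embedding codepth $c$ with commuting $k$-algebra automorphisms $\alpha,\beta$ such that
\[
H_2(\varphi)H_2(\psi)\ne H_2(\psi)H_2(\varphi)
\]
for all lifts $\varphi$ of $\alpha$ and $\psi$ of $\beta$. If $c\ge4$, then $R$ can be chosen Gorenstein.
\end{theorem}

The rings are described in Section~\ref{sec:lifting}. The properties of contractions on which all three theorems depend are collected in Section~\ref{sec:framework}.

\section{A framework}
\label{sec:framework}
We keep the notation of the introduction and refer to \cite{BH} for standard facts about Koszul complexes. Statements about a standard graded algebra refer to its localization at the homogeneous maximal ideal, which has the same Koszul homology.

\begin{definition}
Let $\iota_j$ be the $R$-linear derivation of $K$ of degree $-1$ with $\iota_j(e_j)=1$ and $\iota_j(e_l)=0$ for $l\ne j$. These \emph{contractions} anticommute and square to zero, so they anticommute with $d=\sum_jx_j\iota_j$. For each $R$-module $M$ they therefore act on
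\[
T(M)\coloneqq H(K\otimes_RM)\,.
\]
This is a graded module over $H=T(R)$, and it is annihilated by $\fm$. Given a short exact sequence of modules, the maps in the long exact sequence for $T(-)$ commute, up to sign, with the contractions and with the action of $H$.
\end{definition}

\begin{lemma}
\label{lem:commute}
One has $\iota H_1=0$, and $\iota_j(zu)=-z\,\iota_j(u)$ for $z\in H_1$ and $u\in T(M)$. Hence the operators $z\iota_j$, for $z\in H_1$ and $1\le j\le n$, commute and square to zero.
\end{lemma}

\begin{proof}
As $x_1,\dots,x_n$ generate $\fm$ minimally, a cycle $\zeta\in K_1$ has its coefficients $\iota_j(\zeta)$ in $\fm$. Thus $\iota_j[\zeta]=0$ in $H_0=k$. The rest follows from the Leibniz rule and graded commutativity.
\end{proof}

The link between contractions and linear parts of resolutions is known; see \cite{HSV,EFS}, and \cite{AB} for Stanley--Reisner rings. We include the short argument.

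\begin{lemma}
\label{lem:linear}
Let $(Q,\fq,k)$ be a regular local ring with regular system of parameters $x_1,\dots,x_n$, and $F$ the minimal free resolution of a finitely generated $Q$-module $M$. Write its differential as $\partial=\sum_jx_j\partial^{(j)}$, with $Q$-linear maps $\partial^{(j)}$. Under the canonical isomorphism $T(M)\cong k\otimes_QF$, the map $\iota_j$ corresponds to $-k\otimes\partial^{(j)}$. In particular, $\iota T_i(M)=0$ if and only if $\partial(F_i)\subseteq\fq^2F_{i-1}$.
\end{lemma}

\begin{proof}
With $K^Q$ the Koszul complex of $Q$, the isomorphism is induced by the quasi-isomorphisms
\[
K^Q\otimes_QM\longleftarrow K^Q\otimes_QF\longrightarrow k\otimes_QF\,.
\]
The left one commutes with $\iota_j$. Write a cycle of the middle complex as
\[
w=1\otimes v_0+\sum_je_j\otimes v_j+w'\qquad\text{with $w'\in K^Q_{\ge2}\otimes_QF$.}
\]
The right map sends $w$ to the residue class of $v_0$, and $\iota_j(w)$ to that of $v_j$. The cycle condition gives $\sum_jx_j(\partial^{(j)}v_0+v_j)=0$, so $v_j\equiv-\partial^{(j)}v_0$ modulo $\fq F$.
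\end{proof}

Completion changes neither the algebra $H$ nor its contractions. The lemma thus applies to any $R$, by way of a presentation $\widehat R=Q/I$ with $I\subseteq\fq^2$.

\begin{remark}
\label{rem:rows}
Let $R$ be standard graded and $M$ a graded $R$-module. In keeping with the layout of Betti tables, we call $\bigoplus_iT_i(M)_{i+j}$ the $j$th \emph{row} of $T(M)$. It is computed from $M_{j-1}$, $M_j$, and $M_{j+1}$. Contractions and maps of graded modules preserve rows, connecting maps raise the row by one, and rows add under products. The subspace $H_{\ge1}$, which contains $\iota H$, lies in positive rows.
\end{remark}

\section{Induced automorphisms}
\label{sec:induced}
In this section we prove Theorem~\ref{thm:main} and draw some consequences.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The dg $R$-algebra endomorphisms of $K$ are given by $\varphi(e_j)=e_j+\zeta_j$, where the $\zeta_j\in K_1$ are arbitrary cycles. They are all automorphisms, because $\zeta_j\in\fm K_1$. Expanding $\varphi$ on a monomial in the $e_j$ shows that
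\[
\varphi=\sum_{s\ge0}\ \sum_{j_1<\dots<j_s}\zeta_{j_1}\cdots\zeta_{j_s}\,\iota_{j_s}\cdots\iota_{j_1}\,.
\]
By Lemma~\ref{lem:commute}, the displayed summand induces $(z_{j_1}\iota_{j_1})\cdots(z_{j_s}\iota_{j_s})$ on $H$. This proves (\ref{item:formula}).

Let $\fn$ be the image of $\fa$ in $\End_k(H)$. It is closed under products and is spanned by the maps $H(\varphi)-1$. By (\ref{item:formula}), each $1+z\iota_j$ with $z\in H_1$ is in $A$, and each $H(\varphi)-1$ is a sum of nonempty products of operators $z\iota_j$. So $\fn$ is the nonunital algebra generated by these operators. They preserve $H_i$, so $\fa^sH_i$ is the sum of the images of $H_i$ under products of exactly $s$ of them. In such a product the contractions can all be moved to the right, or all to the left, at the cost of a sign. This proves (\ref{item:powers}), and (\ref{item:criterion}) is the case $s=1$.
\end{proof}

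Combining the theorem with Lemma~\ref{lem:linear} gives the following.

\begin{corollary}
\label{cor:sufficient}
Let $\widehat R=Q/I$ be a minimal Cohen presentation and $F$ the minimal $Q$-free resolution of $\widehat R$. Then $A$ acts trivially on $H_i$ as soon as one of the following holds:
\[
H_1H_{i-1}=0,\qquad H_1H_i=0,\qquad \partial F_i\subseteq\fq^2F_{i-1},\qquad \partial F_{i+1}\subseteq\fq^2F_i\,.
\]
\end{corollary}

The first condition is that of \cite[Corollary~4.3]{IRS}. The second accounts for \cite[Example~4.8]{IRS}, a ring with $H_1H_{\ge2}=0$ for which the triviality of $A$ had been established only by computer.

\begin{corollary}
\label{cor:exp}
Let $\cD\subseteq\End_k(H)$ be the $k$-span of the operators $z\iota_j$. If $k$ has characteristic zero, or characteristic $p$ with $c\le2p$, then the exponential is an isomorphism of groups $(\cD,+)\to A$.
\end{corollary}

\begin{proof}
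If $\fa^sH_i\ne0$ with $s\ge1$, then Theorem~\ref{thm:main}(\ref{item:powers}) gives $i-s\ge1$ and $i+s\le c$, so $2s<c$. Hence the commutative algebra $\fn$ above is nilpotent, and $\fn^p=0$ in the case of characteristic $p$. The exponential series, truncated before degree $p$ in that case, is therefore an isomorphism $(\fn,+)\to1+\fn$. It sends the additive generators $z\iota_j$ of $\cD$ to the generators $1+z\iota_j$ of $A$.
\end{proof}

We do not know whether the bound $c\le2p$ is optimal. The next example shows that no criterion involving only the algebra $H$ can characterize the triviality of $A$.

\begin{example}
Consider the rings
\[
\frac{k[x,y,w]}{(x^2,xy,y^2,w^2)}\qquad\text{and}\qquad\frac{k[x,y,w]}{(x^4,x^2y^2,y^4,w^2)}\,.
\]
For both, $H$ is the tensor product of the exterior algebra on $z=[we_w]$ with an algebra of ranks $1,3,2$ having trivial products. For the first ring, which appears in \cite[Example~6.5]{IRS}, the space $\cD$ has basis $z\iota_x,z\iota_y$, so $A\cong k^2$. The resolution of the second has no linear entries, so $A$ is trivial.
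\end{example}

For rings defined by graphs the criterion can be made completely explicit.

\begin{corollary}
\label{cor:graphs}
Let $\Gamma$ be a finite simple graph, and let $R$ be the polynomial ring on its vertices modulo the products $x_ax_b$ of distinct nonadjacent vertices. Then $A$ is trivial if and only if $R$ is a complete intersection, or $\Gamma$ is chordal, or $\Gamma$ is the join of a cycle and a (possibly empty) complete graph.
\end{corollary}

\begin{proof}
For a complete intersection $H$ is generated by $H_1$, so $\iota H=0$. If $\Gamma$ is chordal the defining ideal has a linear resolution~\cite{Fr}, and in the remaining case $R$ is Gorenstein of regularity two. In both of these cases each $H_i$ lies in one row. The operators $z\iota_j$ raise rows, so they vanish.

Conversely, suppose that $A$ is trivial and that $\Gamma$ has an induced cycle $\Delta$ of length at least four. Assume that a vertex $v\notin\Delta$ is not adjacent to some $w\in\Delta$. Let $a,b$ be the neighbors of $w$ in $\Delta$, and $e_B$ the product of the $e_l$ with $l\in\Delta\setminus\{a,w,b\}$. Then $x_ae_b$ and $x_we_ve_B$ are cycles, and
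\[
[x_ae_b]\cdot\iota_v[x_we_ve_B]=[x_ax_we_be_B]\,.
\]
Hochster's isomorphism, recalled in \cite[Section~3]{AB}, identifies the part of $K$ of multidegree $\Delta$ with the reduced cochain complex of the circle $\Delta$. It takes $x_ax_we_be_B$, up to sign, to the cochain dual to the edge $aw$, which is not a coboundary. This contradicts Theorem~\ref{thm:main}(\ref{item:criterion}).

Thus $\Gamma$ is the join of $\Delta$ and a graph $\Gamma'$, and $H$ is the tensor product of the corresponding Koszul homology algebras. If $\Gamma'$ is not complete, both factors are nonzero in degree one. Then $H_1\cdot\iota H=0$ forces the contractions to vanish on both factors, and so on $H$. Two distinct relations $x_ax_b$ and $x_ax_{b'}$ would give $\iota_b[x_ae_be_{b'}]=[x_ae_{b'}]\ne0$. So the relations are pairwise coprime, and $R$ is a complete intersection.
\end{proof}

\section{Loewy lengths}
\label{sec:loewy}
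This section contains the proof of Theorem~\ref{thm:loewy}. We start with the necessity of the conditions.

\begin{proposition}
\label{pro:necessary}
One has $\rho_0(R)=\rho_1(R)=\rho_c(R)=0$ and $|\rho_i(R)-\rho_{i-1}(R)|\le1$ for all $i$. If $R$ is Gorenstein, then $\rho_i(R)=\rho_{c-i}(R)$.
\end{proposition}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:main}(\ref{item:criterion}), since $\iota H_{\le1}=0=H_1H_c$. Suppose that
\[
(z_1\iota_{j_1})\cdots(z_s\iota_{j_s})(u)\ne0\qquad\text{with $u\in H_i$ and $s\ge1$.}
\]
By Lemma~\ref{lem:commute}, the product of the last $s-1$ operators annihilates neither $z_1u\in H_{i+1}$ nor $\iota_{j_1}(u)\in H_{i-1}$. Hence $\rho_{i\pm1}(R)\ge\rho_i(R)-1$.

For the last assertion we argue as in \cite[Lemma~4.11]{IRS}. When $R$ is Gorenstein, $H_c\cong k$ and the product $H_i\times H_{c-i}\to H_c$ is a perfect pairing~\cite{AG}. As $A$ acts trivially on $H_c$, the representations $H_i$ and $H_{c-i}$ are dual. So they are annihilated by the same powers of $\fa$.
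\end{proof}

For the rest of the section fix a field $k$ and a sequence $r_0,\dots,r_c$ satisfying the conditions in Theorem~\ref{thm:loewy}(\ref{item:general}), and set $r_i=0$ for all other integers $i$. The zero sequence is realized by $k[x_1,\dots,x_c]/(x_1^2,\dots,x_c^2)$, so we assume that $r\coloneqq\max_ir_i$ is positive.

We treat both parts of the theorem together. For part (\ref{item:general}) set $\eps=0$. For part (\ref{item:gorenstein}) set $\eps=1$, and assume that the sequence is symmetric and $k$ is algebraically closed. In either case $r_1=r_{c-\eps}=0$, so
\begin{equation}
\label{eq:range}
1\le t-r_t\quad\text{and}\quad t+r_t\le c-\eps\qquad\text{whenever $r_t>0$.}
\end{equation}
In particular $c-r\ge2+\eps$.

The plan is to realize the sequence by a module of finite length over a complete intersection, and to turn a syzygy of this module into an ideal. The second step follows the method by which Rao~\cite{Rao} constructs curves with prescribed cohomology. We use the following theorem of Eisenbud and Schreyer~\cite[Theorem~0.1]{ES}: given integers $d_0<\dots<d_l$, a polynomial ring in $l$ variables over any field has a nonzero graded module of finite length whose minimal free resolution has its $a$th term generated in degree $d_a$, for $0\le a\le l$.

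\begin{definition}
\label{de:construction}
For each $t$ with $r_t>0$ set $P_t=k[x_{r_t+1},\dots,x_c]$. Using the theorem just quoted, choose a nonzero $P_t$-module $N_t$ of finite length, generated in degree zero, such that the entries of the $a$th differential in its minimal resolution are
\[
\text{linear forms if $t+\eps-r_t<a\le t+\eps$,}\qquad\text{and cubic forms otherwise.}
\]
The resolution has length $c-r_t$. By \eqref{eq:range}, all $r_t$ linear differentials do occur, and the first $1+\eps$ differentials are cubic.

Choose an integer $b>2c+4$, invertible in $k$, such that each $N_t$ vanishes in degrees $\ge b-1$. Set
\[
C\coloneqq\frac{k[x_1,\dots,x_c]}{(x_1^b-x_c^b,\dots,x_r^b-x_c^b)}\,,\qquad
M_t\coloneqq C\otimes_{P_t}N_t\,,\qquad M\coloneqq\bigoplus_tM_t^{\oplus3}\,.
\]
The ring $C$ is a complete intersection of dimension $c-r$. It is reduced, being free and generically \'etale over $k[x_{r+1},\dots,x_c]$. Its Koszul homology $T(C)$ is the exterior algebra on $Z\coloneqq T_1(C)$, which has basis
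\[
z_j=[x_j^{b-1}e_j-x_c^{b-1}e_c]\qquad\text{for $1\le j\le r$.}
\]
Thus $\iota T(C)=0$, and $Z$ lies in row $b-1$.

For a graded $C$-module $N$ set
\[
\sigma_i(N)\coloneqq\min\{s\ge0\mid Z^{s+1}\cdot\iota^{s+1}T_i(N)=0\}\,.
\]
Write $T^{[j]}(N)$ for the sum of the rows of $T(N)$ congruent to $j$ modulo $b-1$. These direct summands are stable under $Z$ and the contractions, and $T(C)=T^{[0]}(C)$.
\end{definition}

\begin{lemma}
\label{lem:module}
The module $M$ has finite length and $\sigma_{i+\eps}(M)=r_i$ for all $i$. Moreover $T^{[-1]}(M)=T^{[1]}(M)=0$ and $\iota T^{[0]}(M)=0$. If $\eps=1$, then also $\iota T^{[2]}(M)=0$.
\end{lemma}

\begin{proof}
Since $x_j^{b-1}$ annihilates $N_t$ for $j>r_t$, one has
\[
M_t\cong\frac{k[x_1,\dots,x_{r_t}]}{(x_1^b,\dots,x_{r_t}^b)}\otimes_kN_t
\qquad\text{and}\qquad
T(M_t)\cong\bigwedge(z_1,\dots,z_{r_t})\otimes_kT(N_t)\,,
\]
where $T(N_t)$ is computed over $P_t$. The class $z_j$ acts by multiplication on the first factor if $j\le r_t$, and as zero otherwise. The contractions act through the second factor.

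By Lemma~\ref{lem:linear}, if the $a$th differential of the resolution of $N_t$ is cubic, then $\iota T_a(N_t)=0$. If it is linear, then no nonzero element of $T_a(N_t)$ is annihilated by all the contractions, because a minimal generator of the $a$th free module has nonzero image. So for $s\ge1$ the space $Z^s\iota^s(\bigwedge^l\otimes\, T_a(N_t))$ is nonzero exactly when
\[
0\le l\le r_t-s\qquad\text{and}\qquad t+\eps-(r_t-s)\le a\le t+\eps\,.
\]
Such a pair with $l+a=i+\eps$ exists exactly when $|i-t|\le r_t-s$. Therefore
\[
\sigma_{i+\eps}(M)=\max_t\,\max\{0,\,r_t-|i-t|\}=r_i\,,
\]
the last equality holding because $r_t-r_i\le|i-t|$.

The nonzero rows of $T(N_t)$ are even and lie between $0$ and $2c$. Row $0$ is $T_0(N_t)$, and if $\eps=1$ row $2$ is $T_1(N_t)$. Both of these spaces are annihilated by the contractions. As $b>2c+4$, the remaining assertions follow.
\end{proof}

By construction $M$ has a presentation $C(-3)^{m_1}\to C^{m_0}\to M\to0$ with $m_0\ge3$. Adding redundant relations, we arrange that $m_1\ge m_0+3$. Set
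\begin{alignat*}{3}
E&\coloneqq\ker(C^{m_0}\to M)&\quad&\text{and}\quad m\coloneqq m_0&\qquad&\text{if $\eps=0$,}\\
E&\coloneqq\ker(C(-3)^{m_1}\to C^{m_0})&&\text{and}\quad m\coloneqq m_1-m_0&&\text{if $\eps=1$.}
\end{alignat*}

\begin{lemma}
\label{lem:syzygy}
One has $\sigma_{i-1}(E)=r_i$ for all $i$.
\end{lemma}

\begin{proof}
Consider an exact sequence $0\to N'\to G\to N\to0$ with $G$ a sum of copies of $C(-a)$. Then $T(G)=T^{[a]}(G)$, and there are exact sequences
\[
T^{[j-1]}_{i+1}(G)\longrightarrow T^{[j-1]}_{i+1}(N)\longrightarrow T^{[j]}_i(N')\longrightarrow T^{[j]}_i(G)\,.
\]
The middle map is bijective unless $j\equiv a$ or $j\equiv a+1$. Suppose that
\[
T^{[a-1]}(N)=0\qquad\text{and}\qquad\iota T^{[a]}(N)=0\,.
\]
Then $T^{[a]}(N')$ embeds in $T(G)$, and $T^{[a+1]}(N')$ is a quotient of $T^{[a]}(N)$. So the contractions vanish on the exceptional summands of both $T(N)$ and $T(N')$, whence $\sigma_i(N')=\sigma_{i+1}(N)$ for all $i$.

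By Lemma~\ref{lem:module} this applies to $N=M$ with $a=0$, and settles the case $\eps=0$. If $\eps=1$, then $\Omega\coloneqq\ker(C^{m_0}\to M)$ satisfies $T^{[2]}(\Omega)\cong T^{[1]}(M)=0$, and the contractions vanish on $T^{[3]}(\Omega)\cong T^{[2]}(M)$. So the argument applies a second time, to $N=\Omega$ with $a=3$.
\end{proof}

The transversality argument in the next proof is of the kind used by Kleiman~\cite{Kl}.

\begin{lemma}
\label{lem:bourbaki}
For each $d\gg0$ there is an exact sequence of graded $C$-modules
\[
0\longrightarrow C(-D-d)^{m-1}\longrightarrow E(-D)\longrightarrow C\longrightarrow S\longrightarrow0
\]
with $D=(m-1)d-3\eps m_1$. If $\eps=1$, the ring $S$ can be chosen reduced and of positive depth.
\end{lemma}

\begin{proof}
Let $\eps=0$. The elements $x_{c-1}^d,x_c^d$ form a regular sequence in $C$, so the resolution of the ideal $(x_{c-1}^d,x_c^d)^{m-1}$ gives an exact sequence
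\[
0\longrightarrow C(-d)^{m-1}\longrightarrow C^m\longrightarrow C(D)\,.
\]
As $C^m/E$ has finite length, the image of $C(-d)^{m-1}$ lies in $E$ for $d\gg0$. Restricting to $E$ and twisting gives the claim.

Let $\eps=1$. The scheme $X=\operatorname{Proj}C$ is reduced and Cohen--Macaulay, of pure dimension $h\ge2$. The sheaf $\cE$ associated to $E$ is the kernel of a surjection $\cO_X(-3)^{m_1}\to\cO_X^{m_0}$. So it is locally free of rank $m$, with determinant $\cO_X(-3m_1)$. Take $d$ so large that $E$ is generated in degrees less than $d$. Then $E_{d-1}$ generates $\cE(d-1)$. Multiplying by linear forms, one sees that $E_d$ maps onto $\cE(d)\otimes\cO_X/\fm_x^2$ for each closed point $x$.

Let $s_1,\dots,s_{m-1}$ be general elements of $E_d$, and $Y\subseteq X$ the zero scheme of $s_1\wedge\dots\wedge s_{m-1}$. Among $m\times(m-1)$ matrices, those of rank $m-2$ form a smooth stratum of codimension two, and those of smaller rank have codimension six. By the surjectivity above and a dimension count, $\dim Y\le h-2$. Likewise, the points of $Y$ at which $X$ is singular or the rank is less than $m-2$ form a set of dimension at most $h-3$. At a given smooth point of $X$, meeting the rank $m-2$ stratum nontransversally is a condition of codimension $2+(h-1)>h$ on the sections. For general sections this therefore happens nowhere, and $Y$ is smooth outside a set of dimension at most $h-3$.

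By the Hilbert--Burch theorem~\cite[Theorem~1.4.17]{BH}, the complex
\[
0\longrightarrow\cO_X(-d)^{m-1}\longrightarrow\cE\xrightarrow{\ -\wedge s_1\wedge\dots\wedge s_{m-1}\ }\cO_X(D)\longrightarrow\cO_Y(D)\longrightarrow0
\]
is exact, and $Y$ is Cohen--Macaulay of pure codimension two. Being generically smooth, $Y$ is reduced.

As $\depth C\ge3$ and $E$ is a second syzygy, both $C$ and $E$ have depth at least two. They are thus the modules of twisted global sections of their sheaves. Taking sections in the first three terms yields the required sequence, with $\operatorname{Proj}S=Y$. The depth lemma gives $\depth S\ge1$, and then $S$ is reduced because $Y$ is.
\end{proof}

\begin{lemma}
\label{lem:ring}
For $d\gg0$ the ring $S$ has embedding dimension $c$, and $\rho_i(S)=r_i$ for all $i$. Moreover $T(S)=T(C)\oplus U$ for a bigraded subspace $U$ with $\iota T(S)\subseteq U$ and $U^2=0$.
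\end{lemma}

\begin{proof}
The ideal $\fb=\ker(C\to S)$ lies in degrees $\ge D$, whence the first claim. Choose $\kappa$, independent of $d$, such that $T(C)$ and $T(E)$ lie in rows $0$ to $\kappa$. Split the sequence of Lemma~\ref{lem:bourbaki} at $\fb$. For $d\gg0$ the Koszul homologies of its first three terms lie in widely separated rows. The two long exact sequences then give $T(S)=T(C)\oplus U'\oplus U''$, where
\begin{alignat*}{2}
U'_i&\cong T_{i-1}(E)&\quad&\text{lies in rows $D-1$ to $D+\kappa-1$,}\\
U''_i&\cong T_{i-2}(C)^{m-1}&&\text{lies in rows $D+d-2$ to $D+d+\kappa-2$.}
\end{alignat*}
The gaps between the three ranges exceed $b-1$, so each summand is stable under $Z$ and the contractions. The isomorphisms respect these operators up to sign.

Set $U=U'\oplus U''$. Then $\iota T(S)=\iota U'\subseteq U$. Since $m\ge3$ one has $D>d+\kappa$ for $d\gg0$, so $U^2$ lies beyond the last nonzero row and vanishes. Finally $T_1(S)=Z\oplus U_1$, so for $s\ge1$ one gets
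\[
T_1(S)^s\cdot\iota^sT_i(S)=Z^s\cdot\iota^sU'_i\cong Z^s\cdot\iota^sT_{i-1}(E)\,.
\]
It remains to apply Theorem~\ref{thm:main}(\ref{item:powers}) and Lemma~\ref{lem:syzygy}.
\end{proof}

The last step is to pass to an artinian quotient of $S$. In the Gorenstein case we use the familiar construction from a finite set of points; compare \cite{Bo,MMN}.

\begin{proof}[Proof of Theorem~\ref{thm:loewy}]
The conditions are necessary by Proposition~\ref{pro:necessary}. For the converse fix $S$ as in Lemmas~\ref{lem:bourbaki} and~\ref{lem:ring}. Let $\mu$ be the last nonzero row of $T(S)$, and choose $q>2\mu$. If $R$ is a graded quotient of $S$ that agrees with $S$ in degrees $\le q$, then the map $T(S)\to H=T(R)$ is an isomorphism onto the sum $L$ of the rows less than $q$; see Remark~\ref{rem:rows}. It respects products and contractions. Such a ring $R$ has embedding codepth $c$ when it is artinian.

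(\ref{item:general}) Take $R=S/S_{>q}$. Then $H=L\oplus W$, where $W$ is row $q$. All later rows vanish, so $H_{\ge1}\cdot W=0$. Since $\iota W\subseteq W$ and $\iota H\subseteq H_{\ge1}$, it follows that $H_1^s\cdot\iota^sH_i=L_1^s\cdot\iota^sL_i$ for $s\ge1$. Thus $\rho_i(R)=\rho_i(S)=r_i$.

(\ref{item:gorenstein}) As $S$ is reduced and $k$ is algebraically closed, there are $k$-points $p_1,\dots,p_l$ of $\operatorname{Spec}S$ such that evaluation $S_q\to k^l$ is bijective. Define $\lambda\colon S_{2q}\to k$ by $\lambda(f)=\sum_af(p_a)$, and set
\[
R\coloneqq S/\fc\qquad\text{where}\quad\fc_j=\{f\in S_j\mid\lambda(fS_{2q-j})=0\}\,.
\]
This is an artinian Gorenstein algebra with socle in degree $2q$. The pairing that $\lambda$ defines on $S_q$ is the standard one on $k^l$, so $\fc_q=0$. As $\depth S\ge1$, it follows that $\fc_{\le q}=0$.

Poincar\'e duality in $H$ pairs row $j$ with row $2q-j$. Hence
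\[
H=L\oplus W\oplus L'\,,
\]
where $W$ is row $q$, and $L'$ lies in rows $2q-\mu$ to $2q$ and is dual to $L$. Row $2q$ is $H_c$. We examine the operators $z\iota_j$ for $z$ in each of the three summands of $H_1$.

Let $z\in W_1$. Then $z\iota_j$ maps $L$ to rows $q+1$ to $q+\mu$, and $L'$ to rows beyond $2q$; all of these vanish. It maps $W$ to $H_c$, but it preserves homological degree and $W_c=0$. So $z\iota_j=0$.

Let $z\in L'_1$. Then $z\iota_j$ maps $W\oplus L'$ to rows beyond $2q$, and $L$ to $L'$. To see that it vanishes on $L$ it suffices, by duality, to show that $\iota_j(u)v=0$ for $u\in L_i$ and $v\in L_{c-i}$. Write $L=T(C)\oplus U$ as in Lemma~\ref{lem:ring}. If $v\in U$, then $\iota_j(u)v\in U^2=0$. If $v\in T(C)$, then $\iota_j(u)v=\iota_j(uv)$, and $uv$ lies in $T_c(S)$, which is zero because $\depth S\ge1$. So again $z\iota_j=0$.

Let $z\in L_1$. Then $z\iota_j$ raises rows by amounts between $1$ and $\mu$. So it preserves $L$ and $L'$, and annihilates $W$.

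By Theorem~\ref{thm:main}(\ref{item:formula}), the group $A$ therefore preserves the decomposition, acts trivially on $W$, and acts on $L=T(S)$ through the full group of induced automorphisms for $S$. As $L'_i$ is the representation dual to $L_{c-i}$, we conclude that
\[
\rho_i(R)=\max\{\rho_i(S),\rho_{c-i}(S)\}=\max\{r_i,r_{c-i}\}=r_i\,.\qedhere
\]
\end{proof}

\section{Lifting automorphisms of the ring}
\label{sec:lifting}
In this section we prove Theorem~\ref{thm:lifting}. Two lifts of the same automorphism of $R$ differ on $H$ by an element of $A$. We shall find commuting automorphisms of $R$ with lifts that centralize $A$ but do not commute on $H$.

Fix a field $k$, an integer $\nu\ge2$ that is invertible in $k$, and an integer $l\ge0$. In both examples below $(Q,\fq)$ is a power series ring over $k$ whose variables include $x,u,v,t_1,\dots,t_l$, and
\[
g\coloneqq u^2+v^\nu\,.
\]
Koszul generators and contractions are indexed by the variables.

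\begin{example}
\label{ex:three}
Set $Q=k\llbracket x,u,v,t_1,\dots,t_l\rrbracket$ and $J=(ux,ug)$. The ring $Q/J$ has embedding codepth two, and the syzygies of $J$ are generated by $(g,-x)$. The resolution stays exact modulo $v$, so $v$ is regular on $Q/J$.
\end{example}

\begin{example}
\label{ex:four}
Set $Q=k\llbracket x,u,v,y_1,\dots,y_4,t_1,\dots,t_l\rrbracket$ and
\[
J=(y_1^2y_3^2,\ gy_3^2,\ xy_3^2+y_2^2y_4^2,\ y_1^2y_4^2,\ gy_2^2)\,.
\]
Up to sign these generators are the submaximal Pfaffians of the matrix
\[
\begin{pmatrix}
0&x&g&0&y_4^2\\
-x&0&y_1^2&y_2^2&0\\
-g&-y_1^2&0&0&0\\
0&-y_2^2&0&0&y_3^2\\
-y_4^2&0&0&-y_3^2&0
\end{pmatrix}.
\]
Modulo $(x,v)$ the radical of $J$ is $(y_1y_3,\,y_3u,\,uy_2,\,y_2y_4,\,y_4y_1)$, which has height three. So $J$ has height at least three. By the theorem of Buchsbaum and Eisenbud~\cite{BE}, the ring $Q/J$ is Gorenstein of codimension three, and the matrix is the middle differential of its minimal resolution. Comparing dimensions shows that $x,v$ is a regular sequence on $Q/J$.
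\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
Let $S=Q/J$ be the ring in either example, and set
\[
R\coloneqq S/(v^{\nu+1},t_1^2,\dots,t_l^2)\,.
\]
This is a quotient by a regular sequence in the square of the maximal ideal. So $R$ has embedding codepth $3+l$ in the first case, and is Gorenstein of embedding codepth $4+l$ in the second. For the same reason the natural map $T(S)\to H$ extends to an isomorphism
\[
T(S)\otimes_k\bigwedge V\cong H\,,
\]
where $V\subseteq H_1$ has a basis consisting of $z=[v^\nu e_v]$ and the classes $[t_je_{t_j}]$.

The only entries outside $\fq^2$ in the resolution of $S$ are the entries $\pm x$ of the second differential. By Lemma~\ref{lem:linear}, $\iota_x$ is nonzero on $T_2(S)$, while the other contractions vanish on $T(S)$ and hence on $H$. In particular, $z\iota_x$ is nonzero on $H_2$. Proposition~\ref{pro:necessary} gives $\rho_i(S)=0$ for all $i$, so $T_1(S)\cdot\iota_xT(S)=0$, and thus $T_1(S)\cdot\iota_xH=0$. By Theorem~\ref{thm:main}(\ref{item:formula}) we obtain
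\begin{equation}
\label{eq:A}
A=\{1+w\iota_x\mid w\in V\}\,.
\end{equation}

Define continuous $k$-algebra automorphisms of $Q/(v^{\nu+1})$ by
\[
\alpha(x)=x+g\qquad\text{and}\qquad\beta(v)=v+v^2\,,
\]
each fixing the other variables. Both fix $g$, so they commute. Both preserve the ideal generated by $J$, so they induce commuting automorphisms of $R$. With $\gamma=ue_u+v^{\nu-1}e_v$, lifts $\varphi$ of $\alpha$ and $\psi$ of $\beta$ are given by
\[
\varphi(e_x)=e_x+\gamma\qquad\text{and}\qquad\psi(e_v)=(1+v)e_v\,,
\]
each fixing the other Koszul generators. Since $v^{\nu+1}=0$ in $R$, one has
\[
\psi(\gamma)=ue_u+v^{\nu-1}(1+v)^\nu e_v=\gamma+\nu v^\nu e_v\,.
\]
It follows that $\psi\varphi=\tau\varphi\psi$, where $\tau$ is the dg $R$-algebra automorphism that sends $e_x$ to $e_x+\nu v^\nu e_v$ and fixes the other generators. The commutator of $H(\psi)$ and $H(\varphi)$ is therefore $1+\nu z\iota_x$, which is not the identity on $H_2$.

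Both $\varphi$ and $\psi$ fix the cycles $v^\nu e_v$ and $t_je_{t_j}$, so they act trivially on $V$. They also induce the identity on $K_1/\fm K_1$. Hence the $R$-linear derivations $\varphi\iota_x\varphi^{-1}-\iota_x$ and $\psi\iota_x\psi^{-1}-\iota_x$ are combinations of contractions with coefficients in $\fm$, and they vanish on $H$. By \eqref{eq:A}, the maps $H(\varphi)$ and $H(\psi)$ centralize the abelian group $A$. Passing to other lifts multiplies these maps by elements of $A$, and so leaves their commutator unchanged.
\end{proof}

\begin{remark}
For any local ring $R$, a finite subgroup $G$ of $\aut(R)$ whose order is invertible in $k$ does act on $H$ through suitable lifts. Indeed, the pairs $(\alpha,H(\varphi))$, with $\varphi$ a lift of $\alpha\in G$, form an extension of $G$ by $A$. Multiplication by $|G|$ is bijective on $A$, by Corollary~\ref{cor:exp} in characteristic zero and by \cite[Theorem~1.2]{IRS} otherwise. So $H^2(G,A)=0$ and the extension splits. The hypothesis on the order cannot be dropped, for in characteristic $p$ the automorphisms $\alpha$ and $\beta$ above generate a finite abelian $p$-group.
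\end{remark}

\end{document}
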